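\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\La}{\Lambda}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\ran}{ran}

\title[Bianalytic maps via a Schwarz lemma]
{Bianalytic maps from spectraballs to free spectrahedra via a Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solutions of a linear matrix inequality in matrices of all sizes form a
free spectrahedron. Those given by a norm bound on a homogeneous linear pencil
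are called spectraballs. Helton, Klep, McCullough and Vol\v{c}i\v{c} proved
that a normalized free bianalytic map from a spectraball onto a free
spectrahedron is a rational map built from the multiplication table of an
algebra, and they determined the pencils that occur.

This article gives a short proof of their theorem in full generality. The
Nullstellensatz of the original argument, and the algebraic geometry behind it,
are replaced by a few lines about vectors at which a matrix attains its norm.
These yield a Schwarz lemma, from which the theorem follows by a Cayley
transform and a comparison of quadratic terms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $g$ is a positive integer and $M_{d\times e}(\C)^g$ is the space of
$g$-tuples of complex $d\times e$ matrices, written $M_d(\C)^g$ when $d=e$.
For $E\in M_{d\times e}(\C)^g$ and $X\in M_n(\C)^g$, put
\[
 \La_E(X)=\sum_{j=1}^g E_j\otimes X_j .
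\]
The \df{spectraball} $\cB_E$ of $E$ and the \df{free spectrahedron} $\cD_A$ of
a tuple $A\in M_r(\C)^g$ are the sequences of sets
\begin{align*}
 \cB_E(n)&=\{X\in M_n(\C)^g: \|\La_E(X)\|\le 1\},\\
 \cD_A(n)&=\{X\in M_n(\C)^g: I+\La_A(X)+\La_A(X)^*\succeq 0\}.
\end{align*}
The strict inequalities define their \df{interiors} $\interior(\cB_E)$ and
$\interior(\cD_A)$. Each of $\cB_E(n)$ and $\cD_A(n)$ is convex and is the
closure of its interior. By homogeneity, $\cB_E=\cB_A$ exactly when
$\|\La_E(X)\|=\|\La_A(X)\|$ for all $X$.

A \df{free analytic function} on such an interior $\Omega$ is a sequence of
analytic functions $h:\Omega(n)\to M_n(\C)$ with
$h(X\oplus Y)=h(X)\oplus h(Y)$ and $h(S^{-1}XS)=S^{-1}h(X)S$ whenever the
arguments lie in $\Omega$. A \df{free analytic map} is a row
$f=(f^1\ \cdots\ f^g)$ of these functions. It is \df{bianalytic} between two
interiors if it has a free analytic inverse.

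Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite{HKMV20} classified the free
bianalytic maps $\interior(\cB_E)\to\interior(\cD_A)$. Their theorem removed
the genericity and boundary regularity assumptions of \cite{AHKM19}, which in
turn built on \cite{AHKM18}. The purpose of this article is to give a simpler
proof of it.

\subsection{Convexotonic maps}
Suppose $A\in M_r(\C)^g$ is \df{linearly independent}, that is,
$A_1,\dots,A_g$ are. The span of these matrices is an algebra precisely when
some $\Xi\in M_g(\C)^g$ satisfies
\begin{equation}\label{e:table}
 A_kA_j=\sum_{s=1}^g(\Xi_j)_{k,s}A_s,\qquad 1\le j,k\le g.
\end{equation}
Following \cite{AHKM18}, call $\Xi$ a \df{convexotonic tuple} if
$\Xi_k\Xi_j=\sum_s(\Xi_j)_{k,s}\Xi_s$ for all $j,k$. Its \df{convexotonic map}
is
\[
 p_\Xi(x)=x\,(I-\La_\Xi(x))^{-1}.
\]
In this formula a tuple $X\in M_n(\C)^g$ is read as the $n\times gn$ matrix
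$(X_1\ \cdots\ X_g)$.

\subsection{Maps from a spectraball onto a free spectrahedron}
A tuple $A\in M_r(\C)^g$ is \df{minimal} if $r$ is least among the tuples with
free spectrahedron $\cD_A$. A tuple $E\in M_{d\times e}(\C)^g$ is
\df{ball-minimal} if $d+e$ is least among the tuples with spectraball $\cB_E$.

\begin{theorem}[{\cite[Theorem 1.1]{HKMV20}}]\label{t:main}
Let $E\in M_{d\times e}(\C)^g$ and $A\in M_r(\C)^g$ be linearly independent,
and let $f:\interior(\cB_E)\to\interior(\cD_A)$ be free bianalytic with
$f(0)=0$ and $f'(0)=I_g$.
\begin{enumerate}[\rm(1)]
\item\label{i:one} There is a convexotonic tuple $\Xi$ with $f=p_\Xi$.
\item\label{i:two} If $A$ is minimal, then $\Xi$ can be chosen to satisfy
 \eqref{e:table} as well. Thus $A$ spans an algebra.
\item\label{i:three} If $A$ is minimal and $E$ is ball-minimal, then
 $\max\{d,e\}\le r\le d+e$ and, for some unitary $U\in M_r(\C)$, the tuple $A$
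 is unitarily equivalent to
 \begin{equation}\label{e:UE}
  U\begin{pmatrix}E&0\\0&0\end{pmatrix}.
 \end{equation}
\end{enumerate}
In the other direction, let $E\in M_{d\times e}(\C)^g$ be linearly independent,
let $U$ be a unitary of size $r\ge\max\{d,e\}$, and let $A$ be the tuple
\eqref{e:UE}. If $\Xi$ satisfies \eqref{e:table}, then
$p_\Xi:\interior(\cB_E)\to\interior(\cD_A)$ is free bianalytic.
\end{theorem}

\begin{proof}
See Subsection \ref{ss:main}.
\end{proof}

\subsection{A Schwarz lemma}
Products and adjoints of tuples are taken entry by entry, so that
$W^*GV=(W^*G_jV)_j$ and $G^*=(G_j^*)_j$. When $V$ and $W$ are isometries,
$W^*GV$ is a \df{compression} of $G$. The compression is \df{proper} unless $V$
and $W$ are both unitary. Call a nonzero tuple $G$ \df{tight} if none of its
proper compressions has spectraball $\cB_G$. A nonzero ball-minimal tuple is
tight. Also, every nonzero tuple has a tight compression with the same
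spectraball: among the compressions with that spectraball, take a smallest one.

\begin{prop}\label{p:schwarz}
Let $G\in M_{d\times e}(\C)^g$ be tight, let $W\in M_{r\times d}(\C)$ be an
isometry, and let $F$ be an $r\times e$ matrix of free analytic functions on
$\interior(\cB_G)$ with $\|F(X)\|\le1$ for all $X\in\interior(\cB_G)$. If
$F(0)=0$ and the linear part of $F$ is $\La_{WG}$, then $F=\La_{WG}$.
\end{prop}

\begin{proof}
See Subsection \ref{ss:schwarz}.
\end{proof}

Proposition \ref{p:schwarz} is a variant of the description of pencil ball maps
by Helton, Klep and McCullough \cite[Theorem 1.3]{HKM11}, which they obtained
from injective envelopes and the results of \cite{HKMS09}. The contribution
here is the direct proof, whose main point is Lemma \ref{l:key}.

\subsection{An overview of the proof of Theorem \ref{t:main}}
Testing $f$ on tuples of square zero shows $\cB_E=\cB_A$. The Cayley transform
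of $\La_A(f(x))$ is then a contractive function on $\interior(\cB_A)$ with
linear part $\La_A$. If $W^*AV$ is a tight compression of $A$ with the same
spectraball, Proposition \ref{p:schwarz} gives
\[
 \La_A(f(x))V=\big(I+\La_A(f(x))\big)\La_A(x)V .
\]
The quadratic terms of this identity supply $\Xi$, and the identity itself then
says $f=p_\Xi$. When $A$ is minimal, the ranges of $V$ and $W$ must span
$\C^r$, which forces $A$ to have the asserted form.

Two textbook results are used without proof. One is the existence of power
series for free analytic functions. The other is the factorization of
completely contractive maps, and it is needed only for item \eqref{i:three}.

\begin{remark}\rm
\begin{enumerate}[\rm(a)]
\item To our knowledge, the only earlier proof of Theorem \ref{t:main} is that
of \cite{HKMV20}. It rests on a Nullstellensatz
\cite[Proposition 1.7]{HKMV20}, which is derived from a Zariski density theorem
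for free loci \cite{HKV18}, perturbation of simple eigenvalues, and
computations on truncated Fock space. It also uses the uniqueness of minimal
pencils \cite{HKM13,Zal17}, the structure of circular free spectrahedra
\cite{EHKM17}, the theory of domains of free rational functions, and extra
variables indexed by a basis of the algebra generated by $A$. None of these is
needed below.

\item Several ideas are retained. The use of the Cayley transform and
Proposition \ref{p:algebra} come from \cite{AHKM19}. The square zero test, the
inspection of the last column of a function evaluated at a shift, and the
comparison of $A$ with an auxiliary tuple $B$ that spans an algebra come from
\cite{HKMV20}. Isolating Taylor coefficients by evaluation at bidiagonal
matrices is standard in free analysis \cite{KVV14}.

\item Corollary \ref{c:split} and Lemma \ref{l:unique} are known in substance.
The first is a finite dimensional rectangular relative of Arveson's boundary
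theorem \cite{Arv72}; compare the maximal maps of \cite{FHL18}. For the second
see \cite[Lemma 1.2]{HKM11}. Both are proved here, starting from Lemma
\ref{l:key}. \qed
\end{enumerate}
\end{remark}

\section{Power series and convexotonic maps}

This section records what is needed about power series and then shows how an
algebra of matrices produces a bianalytic map.

\subsection{Power series}\label{ss:series}
Let $\Omega$ be $\interior(\cB_E)$ or $\interior(\cD_A)$, and let $F$ be a
matrix of free analytic functions on $\Omega$. By \cite[Chapter 7]{KVV14} there
are unique matrices $F_w$, indexed by the words $w$ in $x_1,\dots,x_g$, such
that for each $n$ and all $X$ near $0$ in $M_n(\C)^g$,
\begin{equation}\label{e:series}
 F(X)=\sum_{m=0}^\infty\ \sum_{|w|=m}F_w\otimes X^w .
\end{equation}
The series of a product is the formal product of the series. Since $\Omega(n)$
is connected, the coefficients determine $F$.

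Formula \eqref{e:series} also holds at every \df{nilpotent} $X\in\Omega$,
meaning one with $X^w=0$ for all long enough $w$. Indeed, $t\mapsto F(tX)$ is
analytic near $[0,1]$ and agrees near $0$ with the polynomial
$\sum_w t^{|w|}F_w\otimes X^w$.

In products with $F(X)$, a constant matrix $V$ stands for $V\otimes I_n$. When
$X$ is a tuple of block matrices, we permute tensor factors and regard $F(X)$
as a block matrix of the same shape.

\subsection{Algebras and the Cayley transform}

\begin{lemma}\label{l:cayley}
On square matrices of a given size, $T\mapsto T(I-T)^{-1}$ is a bijection from
$\{T:\|T\|<1\}$ onto $\{S:I+S+S^*\succ0\}$, with inverse
$S\mapsto S(I+S)^{-1}$.
\end{lemma}

\begin{proof}
The matrix $I+S+S^*=(I+S)(I+S)^*-SS^*$ is positive definite if and only if
$I+S$ is invertible and $\|(I+S)^{-1}S\|<1$. Each of the relations
$S=T(I-T)^{-1}$ and $T=S(I+S)^{-1}$ is equivalent to $(I+S)(I-T)=I$.
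\end{proof}

\begin{prop}\label{p:algebra}
If $A\in M_r(\C)^g$ is linearly independent and $\Xi$ satisfies
\eqref{e:table}, then $\Xi$ is convexotonic and
$p_\Xi:\interior(\cB_A)\to\interior(\cD_A)$ is free bianalytic. Moreover, for
$X\in\interior(\cB_A)$,
\begin{equation}\label{e:cayley}
 \La_A(p_\Xi(X))=\La_A(X)\,(I-\La_A(X))^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Equating the coefficients of $A_t$ in $(A_\ell A_k)A_j=A_\ell(A_kA_j)$ gives
$(\Xi_k\Xi_j)_{\ell,t}=\sum_s(\Xi_j)_{k,s}(\Xi_s)_{\ell,t}$. Hence $\Xi$ is
convexotonic.

The map $\La_A$ is injective on $M_n(\C)^g$, and \eqref{e:table} gives
\[
 \La_A\big(Y(I\mp\La_\Xi(X))\big)=\La_A(Y)\,(I\mp\La_A(X)),
 \qquad X,Y\in M_n(\C)^g.
\]
Suppose $I\mp\La_A(X)$ is invertible. Then $Y(I\mp\La_\Xi(X))=0$ forces $Y=0$,
so $I\mp\La_\Xi(X)$ is invertible too. Taking $Y=X(I\mp\La_\Xi(X))^{-1}$ yields
\[
 \La_A\big(X(I\mp\La_\Xi(X))^{-1}\big)=\La_A(X)\,(I\mp\La_A(X))^{-1}.
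\]
Thus $\La_A$ intertwines the free analytic maps $p_\Xi$ and
$x(I+\La_\Xi(x))^{-1}$ with the two bijections of Lemma \ref{l:cayley}. They are
therefore mutually inverse maps between $\interior(\cB_A)$ and
$\interior(\cD_A)$.
\end{proof}

\section{Tightness and minimality}

In this section we show that appending a nonzero row to a tight tuple always
shrinks its spectraball, and we draw two consequences.

For $G\in M_{d\times e}(\C)^g$ write $\ker(G)=\bigcap_j\ker(G_j)$ and
$\ran(G)=\sum_j\ran(G_j)$. If $G$ is tight, then $\ker(G)=\{0\}$ and
$\ran(G)=\C^d$, since compressing to $\ker(G)^\perp$ and $\ran(G)$ preserves
the spectraball. Further, $G^*$ is tight, because
$\|\La_{G^*}(X)\|=\|\La_G(X^*)\|$.

\begin{lemma}\label{l:key}
Let $G\in M_{d\times e}(\C)^g$ be tight and let $C\in M_{k\times e}(\C)^g$. If
\begin{equation}\label{e:column}
 \left\|\begin{pmatrix}\La_G(X)\\ \La_C(X)\end{pmatrix}\right\|\le\|\La_G(X)\|
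\end{equation}
for all $n$ and all $X\in M_n(\C)^g$, then $C=0$.
\end{lemma}

\begin{proof}
Padding with zeros extends \eqref{e:column} to tuples of rectangular matrices.
Let $K=\ker(C)$ and let $\mathsf e_1,\dots,\mathsf e_g$ be the standard basis
of $\C^g$. Given $X\in M_n(\C)^g$ and $\epsilon>0$, set
\[
 Y_j=\begin{pmatrix}X_j\\ \epsilon\,\mathsf e_j\otimes I_n\end{pmatrix}
 \in M_{(g+1)n\times n}(\C),
\]
and choose a unit vector $v\in\C^e\otimes\C^n$ with
$\|\La_G(Y)v\|=\|\La_G(Y)\|$. Inequality \eqref{e:column} at $Y$ forces
\[
 0=\|\La_C(Y)v\|^2
  =\|\La_C(X)v\|^2+\epsilon^2\sum_{j=1}^g\|(C_j\otimes I_n)v\|^2 .
\]
Hence $v\in K\otimes\C^n$, and so $\|\La_{G|_K}(Y)\|=\|\La_G(Y)\|$. Letting
$\epsilon\to0$ gives $\|\La_{G|_K}(X)\|=\|\La_G(X)\|$. As $X$ was arbitrary,
the compression $G|_K$ has spectraball $\cB_G$. By tightness, $K=\C^e$.
\end{proof}

\begin{cor}\label{c:split}
Suppose $G$ is tight, $\cB_G=\cB_A$, and $G=W^*AV$ for contractions $V$ and
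$W$. Then $AV=WG$ and $W^*A=GV^*$.
\end{cor}

\begin{proof}
With $C=AV-WG$ we have
\[
 \begin{pmatrix}G\\C\end{pmatrix}
 =\begin{pmatrix}W^*\\ I-WW^*\end{pmatrix}AV .
\]
The first factor on the right is a contraction, since
$WW^*+(I-WW^*)^2\preceq I$. The left side of \eqref{e:column} is therefore at
most $\|\La_A(X)\|=\|\La_G(X)\|$, and Lemma \ref{l:key} gives $C=0$. The same
argument applied to $G^*=V^*A^*W$ gives $A^*W=VG^*$.
\end{proof}

The next lemma serves only for item \eqref{i:three} of Theorem \ref{t:main}.
Its proof uses the following standard fact.
\begin{quote}
\it If $A\in M_r(\C)^g$ and $E\in M_{d\times e}(\C)^g$ satisfy
$\|\La_E(X)\|\le\|\La_A(X)\|$ for all $X$, then $E=W_0^*(I_N\otimes A)V_0$ for
some positive integer $N$ and contractions $V_0,W_0$.
\end{quote}
This is the extension and factorization theorem of Wittstock, Haagerup and
Paulsen \cite[Theorems 8.2 and 8.4]{Pau02} for the completely contractive map
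$A_j\mapsto E_j$. (Representations of $M_r(\C)$ are multiples of the identity
representation, and a finite multiple suffices because $V_0$ and $W_0$ have
finite rank.)

\begin{lemma}\label{l:unique}
If $E\in M_{d\times e}(\C)^g$ is tight, $A\in M_r(\C)^g$ and $\cB_E=\cB_A$,
then $E$ is a compression of $A$.
\end{lemma}

\begin{proof}
Write $E=W_0^*(I_N\otimes A)V_0$ as above. Since $\ker(E)=\{0\}$, the map $V_0$
is injective. Corollary \ref{c:split}, applied to $I_N\otimes A$, gives
\[
 (I_N\otimes A_i^*A_j)V_0=(I_N\otimes A_i^*)W_0E_j=V_0E_i^*E_j .
\]
The families $(E_i^*E_j)_{i,j}$ and $(A_i^*A_j)_{i,j}$ are closed under
adjoints, so each is an orthogonal direct sum of irreducible families. By the
displayed identity and Schur's lemma, every summand of the first is unitarily
equivalent to a summand of the second.

No two summands of the first family are unitarily equivalent. Otherwise, as
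$\|\La_E(X)\|^2=\|\sum_{i,j}E_i^*E_j\otimes X_i^*X_j\|$, restricting $E$ to the
orthogonal complement of one of them would preserve $\cB_E$. The unitary
equivalences thus have mutually orthogonal ranges, and they add up to an
isometry $V:\C^e\to\C^r$ with $A_i^*A_jV=VE_i^*E_j$.

Now $(A_iV)^*(A_jV)=E_i^*E_j$, so $\sum_jE_ju_j\mapsto\sum_jA_jVu_j$ is a well
defined isometry $W$ on $\ran(E)=\C^d$. It satisfies $AV=WE$, whence $E=W^*AV$.
\end{proof}

\section{Bianalytic maps from spectraballs to free spectrahedra}

We now prove the two results stated in the introduction.

\subsection{The proof of Proposition \ref{p:schwarz}}\label{ss:schwarz}
Fix a word $w=x_{i_1}\cdots x_{i_m}$ with $m\ge1$. It suffices to show that
$F_{wx_j}=0$ for every $j$. Choose $\delta>0$ with $\delta\|G_i\|<1$ for all
$i$, and put $C_j=\delta^mF_{wx_j}$.

Let $X\in\interior(\cB_G(n))$. For $1\le a\le m$, let $T^{(a)}\in M_n(\C)^g$
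have $\delta I_n$ in position $i_a$ and $0$ in all other positions. Form the
nilpotent tuple of $(m+2)\times(m+2)$ block matrices
\begin{equation}\label{e:shift}
 Z=\begin{pmatrix}
 0&T^{(1)}&&&\\
 &\ddots&\ddots&&\\
 &&0&T^{(m)}&\\
 &&&0&X\\
 &&&&0
 \end{pmatrix}.
\end{equation}
The norm of $\La_G(Z)$ is the largest of the numbers $\delta\|G_{i_a}\|$ and
$\|\La_G(X)\|$. Hence $Z\in\interior(\cB_G)$ and $\|F(Z)\|\le1$.

For a word $u$, the $(1,m+2)$ block of $Z^u$ is $\delta^mX_j$ if $u=wx_j$ for
some $j$, and is $0$ otherwise. The $(m+1,m+2)$ block is $X_j$ if $u=x_j$ for
some $j$, and is $0$ otherwise. By \eqref{e:series}, the last block column of
$F(Z)$ thus contains $\La_C(X)$ and $W\La_G(X)$ in two different positions.
Since $W$ is an isometry,
\[
 \left\|\begin{pmatrix}\La_G(X)\\ \La_C(X)\end{pmatrix}\right\|\le1
 \qquad\text{whenever }\|\La_G(X)\|<1 .
\]
By homogeneity \eqref{e:column} holds, and Lemma \ref{l:key} gives $C=0$. \qed

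\subsection{The proof of Theorem \ref{t:main}}\label{ss:main}
The tuple $A$ of \eqref{e:UE} is linearly independent and has $\cB_A=\cB_E$.
The last assertion of the theorem therefore follows from Proposition
\ref{p:algebra}. Now let $E$, $A$ and $f$ be as in the first part.

\subsubsection{The spectraballs agree}
Given $X\in M_n(\C)^g$, let
$\widetilde X=\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$. Then
\[
 \widetilde X\in\interior(\cB_E)\iff\|\La_E(X)\|<1,\qquad
 \widetilde X\in\interior(\cD_A)\iff\|\La_A(X)\|<1 .
\]
Both $f$ and $f^{-1}$ have constant term $0$ and linear part $x$, and
$\widetilde X^w=0$ for $|w|\ge2$. By Subsection \ref{ss:series}, each of the
two maps fixes $\widetilde X$ whenever $\widetilde X$ lies in its domain. The
two memberships above are thus equivalent, and $\cB_E=\cB_A$.

\subsubsection{The map is convexotonic}
Choose any tight compression $G=W^*AV$ of $A$ with $\cB_G=\cB_A$, where $V$ and
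$W$ are isometries. Corollary \ref{c:split} gives $AV=WG$ and $W^*A=GV^*$.
Hence the tuple $B=WGV^*\in M_r(\C)^g$ satisfies
\begin{equation}\label{e:B}
 B=AVV^*=WW^*A=WW^*AVV^* .
\end{equation}
It also has $\|\La_B(X)\|=\|\La_G(X)\|=\|\La_A(X)\|$ for all $X$. In particular
$B$ is linearly independent and $\cB_B=\cB_G=\cB_E$.

By Lemma \ref{l:cayley},
\[
 F(x)=\big(I+\La_A(f(x))\big)^{-1}\La_A(f(x))
\]
is a matrix of free analytic functions on $\interior(\cB_G)$ with contractive
values. It vanishes at $0$ and has linear part $\La_A$, so $FV$ has linear part
$\La_{AV}=\La_{WG}$. Proposition \ref{p:schwarz} gives $F(x)V=\La_A(x)V$, that
is,
\begin{equation}\label{e:main}
 \La_A(f(x))V=\La_A(x)V+\La_A(f(x))\,\La_A(x)V .
\end{equation}
Let $(\Xi_j)_{k,s}$ be the coefficient of $x_kx_j$ in $f^s$. Comparing the
coefficients of $x_kx_j$ in \eqref{e:main} gives
\begin{equation}\label{e:quadratic}
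 \sum_{s=1}^g(\Xi_j)_{k,s}A_sV=A_kA_jV .
\end{equation}
Multiply \eqref{e:quadratic} and \eqref{e:main} by $WW^*$ on the left and by
$V^*$ on the right. In view of \eqref{e:B}, the results are
\[
 \sum_{s=1}^g(\Xi_j)_{k,s}B_s=B_kB_j,
 \qquad
 \La_B(f(x))\,(I-\La_B(x))=\La_B(x).
\]
By the first identity, Proposition \ref{p:algebra} applies to $B$ and $\Xi$, so
$\Xi$ is convexotonic. The second identity and \eqref{e:cayley} give
$\La_B(f(X))=\La_B(p_\Xi(X))$ on $\interior(\cB_E)$. Hence $f=p_\Xi$, which is
item \eqref{i:one}.

\subsubsection{The minimal case}
Proposition \ref{p:algebra} also shows that $f=p_\Xi$ maps
$\interior(\cB_E)=\interior(\cB_B)$ onto $\interior(\cD_B)$. Therefore
$\cD_B=\cD_A$.

Assume $A$ is minimal and let $H=\ran(V)+\ran(W)$. With respect to
$\C^r=H\oplus H^\perp$, the tuple $B=WGV^*$ has the form $B_0\oplus0$. Thus
$\cD_{B_0}=\cD_A$, and minimality gives $H=\C^r$.

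Since $G$ has full range, $\ran(W)=\ran(WG)=\ran(AV)$. So each $A_k$ maps
$\ran(V)$ into $\ran(W)$. By \eqref{e:quadratic}, it also maps
$\ran(W)=\ran(AV)$ into itself. As these two ranges span $\C^r$, we conclude
that
\[
 A=WW^*A=B=WGV^* .
\]
Hence $A$ satisfies \eqref{e:table}, which is item \eqref{i:two}.

Finally, assume in addition that $E$ is ball-minimal, and therefore tight. By
Lemma \ref{l:unique} we may take $G=E$ in the argument above. Then $A=WEV^*$
for isometries $W:\C^d\to\C^r$ and $V:\C^e\to\C^r$ whose ranges span $\C^r$.
Consequently $\max\{d,e\}\le r\le d+e$. Append columns to $W$ and $V$ to obtain
unitaries $\widehat W,\widehat V\in M_r(\C)$. Then
\[
 \widehat V^*A\widehat V
 =\widehat V^*\widehat W\begin{pmatrix}E&0\\0&0\end{pmatrix},
\]
and item \eqref{i:three} holds with $U=\widehat V^*\widehat W$. \qed

\begin{thebibliography}{HKMV20}

\bibitem[Arv72]{Arv72}
W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. 128 (1972),
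271--308.

\bibitem[AHKM18]{AHKM18}
M. Augat, J.W. Helton, I. Klep, S. McCullough, \emph{Bianalytic maps between
free spectrahedra}, Math. Ann. 371 (2018), 883--959. arXiv:1604.04952.

\bibitem[AHKM19]{AHKM19}
M. Augat, J.W. Helton, I. Klep, S. McCullough, \emph{Free bianalytic maps
between spectrahedra and spectraballs in a generic setting}, in: Oper. Theory
Adv. Appl. 272, Birkh\"auser, 2019. arXiv:1711.09459.

\bibitem[EHKM17]{EHKM17}
E. Evert, J.W. Helton, I. Klep, S. McCullough, \emph{Circular free
spectrahedra}, J. Math. Anal. Appl. 445 (2017), 1047--1070. arXiv:1604.05756.

\bibitem[FHL18]{FHL18}
A.H. Fuller, M. Hartz, M. Lupini, \emph{Boundary representations of operator
spaces, and compact rectangular matrix convex sets}, J. Operator Theory 79
(2018), 139--172. arXiv:1610.05828.

\bibitem[HKM11]{HKM11}
J.W. Helton, I. Klep, S. McCullough, \emph{Analytic mappings between
noncommutative pencil balls}, J. Math. Anal. Appl. 376 (2011), 407--428.
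arXiv:0908.0742.

\bibitem[HKM13]{HKM13}
J.W. Helton, I. Klep, S. McCullough, \emph{The matricial relaxation of a linear
matrix inequality}, Math. Program. 138 (2013), 401--445.

\bibitem[HKMS09]{HKMS09}
J.W. Helton, I. Klep, S. McCullough, N. Slinglend, \emph{Noncommutative ball
maps}, J. Funct. Anal. 257 (2009), 47--87. arXiv:0809.4874.

\bibitem[HKMV20]{HKMV20}
J.W. Helton, I. Klep, S. McCullough, J. Vol\v{c}i\v{c}, \emph{Bianalytic free
maps between spectrahedra and spectraballs}, J. Funct. Anal. 278 (2020),
108472. arXiv:1804.09743.

\bibitem[HKV18]{HKV18}
J.W. Helton, I. Klep, J. Vol\v{c}i\v{c}, \emph{Geometry of free loci and
factorization of noncommutative polynomials}, Adv. Math. 331 (2018), 589--626.

\bibitem[KVV14]{KVV14}
D.S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, \emph{Foundations of free
noncommutative function theory}, Mathematical Surveys and Monographs 199,
Amer. Math. Soc., 2014.

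\bibitem[Pau02]{Pau02}
V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge
Studies in Advanced Mathematics 78, Cambridge Univ. Press, 2002.

\bibitem[Zal17]{Zal17}
A. Zalar, \emph{Operator Positivstellens\"atze for noncommutative polynomials
positive on matrix convex sets}, J. Math. Anal. Appl. 445 (2017), 32--80.
arXiv:1602.00765.

\end{thebibliography}

\end{document}
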